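\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\zz}{\mathbf z}
\newcommand{\OO}{\mathbf O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\MM}{\mathbb M}
\newcommand{\TV}{d_{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}
\title{On the Limiting Distribution of Iterative Imputations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

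\begin{abstract}
Iterative imputation fills in missing values by cycling through a list of regressions. Its stationary distribution is known to approach a Bayesian posterior for certain compatible models. We find its limit in total variation for correctly specified regular models, compatible or not, under general missing-at-random patterns. The limit is an explicit Gaussian reweighting of the true law of the data. It exists if and only if a linear operator has spectral radius below one and a weak consistency condition holds. As consequences, we give a necessary and sufficient condition for equivalence to Bayesian imputation, prove that the combined estimator is asymptotically normal, and estimate its variance consistently. An example shows that correct specification alone does not make the algorithm stable.
\end{abstract}

\section{Introduction}

Iterative imputation, also called chained equations, treats each incomplete variable in turn as the response of a regression on the others. The regression is fitted to the current completed data, and the missing responses are redrawn from the fit. The method is easy to apply to variables of mixed type and is available in standard software \cite{mice}. Since no joint model is specified, the distribution of the imputations is known only as the long-run law of a Markov chain.

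Three questions follow. (1) What is this law in large samples? (2) When does it agree with imputation from a joint Bayesian model? (3) When it does not, how should standard errors be computed?

Liu, Gelman, Hill and Su \cite{Liu} gave the first general answer to the second question. Their Theorem 1 shows that the stationary distribution approaches a Bayesian posterior in total variation under three main assumptions: the conditional models are compatible with the joint model, certain ratios of priors are well behaved, and the chain satisfies drift and minorization conditions whose constants do not depend on the sample size. For valid incompatible models, their Theorem 3 concerns consistency. It gives no rate or limiting distribution, and they leave variance estimation open.

We answer the three questions for valid models, under the regularity conditions of Section \ref{SecCond}.
\begin{enumerate}
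\item We identify the limit in total variation of the joint law of all imputed values, and we characterize the cases in which the stationary distribution has such a limit (Theorem \ref{ThmMain}). Compatibility, drift and minorization are not assumed. For bounded models with a small rate of missingness, all the hypotheses are verified (Proposition \ref{PropBdd}).
\item We compute the limiting total variation distance to any regular Bayesian imputation. It vanishes at every step of the cycle if and only if the score functions satisfy a finite-dimensional linear condition (Theorem \ref{ThmBayes}).
\item We show that the combined estimator is $\sqrt n$-consistent and asymptotically normal, and we estimate its variance by one backward pass through the iterations (Theorem \ref{ThmVar}).
\end{enumerate}

Several papers continue the work of \cite{Liu}. Hughes et al.\ \cite{Hughes} prove that compatibility together with ``non-informative margins'' suffices for exact equivalence in finite samples. Our criterion is an infinitesimal form of theirs and is also necessary. Zhu and Raghunathan \cite{Zhu} study convergence when each case has at most one missing value. Seaman and Hughes \cite{Seaman} compare the efficiency of iterative and joint imputation in the general location model. The large-sample theory of imputation from a joint model is due to Wang and Robins \cite{WR,RW}. Yu, D'Agostino McGowan and Williamson \cite{Yu} adapt the Robins--Wang variance estimator to chained equations using the last iteration, and derive it for regressions fitted to cases with observed predictors. Our estimator has the same form, but it also accounts for imputed predictors feeding back into the fits.

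Gaussian limits of related chains were obtained by Nielsen \cite{Nielsen} for stochastic EM, and by Kamatani \cite{Kam} and Ascolani and Zanella \cite{AZ} for Gibbs samplers. Those chains are built from one joint model, which is not available here. We compare the chain with one that knows the true distribution, using contiguity \cite{vdV} and the relative entropy method \cite{Yau}. Relative entropy is also used, differently, in \cite{Liu}.

Section \ref{SecBack} gives the notation and conditions, and Section \ref{SecValid} derives the limit. Sections \ref{SecComp} and \ref{SecIncomp} treat compatible and incompatible models. Section \ref{SecEx} contains examples. The technical proofs are in the appendices.

\section{Background}\label{SecBack}

A row of the data is $z=(r,x)$, where $x=(x_1,\dots,x_p)$ and $r_j=1$ if $x_j$ is observed, $r_j=0$ otherwise. Fully observed covariates may be appended to every $x_{-j}$ without changing what follows. The rows $\zz=(z_1,\dots,z_n)$ are independent with law $\mu$, and $x$ has a positive density $f_0$ with respect to a product measure. The observed part of a row is $O=(r,x^{obs})$, and $\OO=(O_1,\dots,O_n)$. We write $\mu g=\int g\,d\mu$, $\MM g=n^{-1}\sum_i g(z_i)$ and $G_ng=\sqrt n(\MM g-\mu g)$.

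The data are missing at random: for each $r$, $\pr(r\mid x)$ depends only on the coordinates observed under $r$. Hence $x^{mis}$ has density $f_0(x^{mis}\mid x^{obs})$ given $O$. Also, $\pr(r_j=0\mid x)$ is free of $x_j$, so the rows with $r_j=1$ follow the true regression of $x_j$ on $x_{-j}$ (see \cite{Naf} for this point).

\subsection{Iterative imputation}

Variable $j$ has a positive conditional model $h_j(x_j\mid x_{-j},\beta)$, with logarithm $\ell_{j,\beta}$, and a prior density $\pi_j$. The update $K_j$ has two parts.
\begin{description}
\item[Step 1.] Draw $\beta$ from the density proportional to $\pi_j(\beta)\prod_{i:r_{ij}=1}h_j(x_{ij}\mid x_{i,-j},\beta)$. If this is improper, set $\beta$ to a fixed value.
\item[Step 2.] Redraw the missing $x_{ij}$ independently from $h_j(\cdot\mid x_{i,-j},\beta)$.
\end{description}
A \emph{sweep} is $K=K_1\cdots K_p$. The \emph{oracle} update uses $f_0(x_j\mid x_{-j})$ in Step 2. It preserves $\mu^n$ and treats the rows independently.

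An \emph{imputation law} is a law $\nu$ of $\zz$ under which $\OO$ has its true distribution. It is \emph{stationary} if $\nu K=\nu$. For two imputation laws,
\[
\TV(\nu,\nu')=E\,\TV\{\nu(\cdot\mid\OO),\nu'(\cdot\mid\OO)\},
\]
so convergence of this distance to zero is the mode of convergence used in \cite{Liu}. After one sweep any imputation law has a density with respect to $\mu^n$. We call $D(\nu)=\KL(\nu\|\mu^n)$ the \emph{entropy} of $\nu$.

\subsection{Regularity conditions}\label{SecCond}

Call an event \emph{rare} if, when $\zz\sim\mu^n$ and $\beta$ is drawn as in Step 1, its probability is at most $e^{-cn}$ for some $c>0$ and all large $n$. Call $g$ \emph{subexponential} if $\mu e^{c|g|}<\infty$ for some $c>0$. The following conditions are in force throughout, for every $j$.
\begin{itemize}
\item[C1] The model is valid: $h_j(x_j\mid x_{-j},\beta_j^0)=f_0(x_j\mid x_{-j})$ at an interior point $\beta_j^0$, near which $\pi_j$ is continuous and positive. With
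\[
s_j=\nabla\ell_{j,\beta_j^0},\qquad a_j=r_js_j,\qquad b_j=(1-r_j)s_j,
\]
the matrix $I_j=\mu(a_ja_j^\top)$ is nonsingular.
\item[C2] Near $\beta_j^0$, $\ell_{j,\beta}$ is twice continuously differentiable in $\beta$, and $\int h_j\,dx_j=1$ may be differentiated twice under the integral. There is a subexponential $V(x)\ge1$ such that, for $\beta,\beta'$ near $\beta_j^0$,
\[
|\nabla\ell_{j,\beta}|+|\nabla^2\ell_{j,\beta}|\le V,\qquad
\int\big(|\nabla\ell_{j,\beta'}|^2+|\nabla^2\ell_{j,\beta'}|\big)h_j(x_j\mid x_{-j},\beta)\,dx_j\le V.
\]
\item[C3] For each $\eta>0$, the event $|\beta-\beta_j^0|>\eta$ is rare.
\item[C4] Let $z\sim\mu$, and let $z'$ be the result of one oracle sweep of this row. There is $\alpha\in(1/2,1)$ such that, for almost every $O$ and all $\phi,\psi\ge0$,
\[
E\{\phi(z)^\alpha\psi(z')^\alpha\mid O\}\le E(\phi\mid O)^\alpha E(\psi\mid O)^\alpha .
\]
\end{itemize}

\begin{remark}
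Conditions C1--C3 concern ordinary regressions with fully observed predictors. Given C1 and C2, condition C3 holds for any proper prior if $\ell_{j,\beta}$ is concave in some smooth parameterization, as in normal and logistic regression. Indeed, concavity extends the local bounds in the proof of Lemma \ref{LemPost} to the whole parameter space. Condition C4 is hypercontractivity of the Gibbs sampler for a single row. None of the four conditions involves the iterative chain.
\end{remark}

\begin{lemma}\label{LemHyp}
Condition C4 holds if (i) no row has more than one missing value, (ii) $f_0$ is Gaussian, or (iii) the dominating measures are probability measures and $\log f_0$ is bounded. In (ii) and (iii), $\alpha$ depends only on $f_0$.
\end{lemma}

\section{Valid conditional models}\label{SecValid}

\subsection{The linearized sweep}

Let $\cL$ be the space of mean-zero functions in $L^2(\mu)$. Let $\cN\subset\cL$ consist of the functions of $O$, and let $\cH$ be its orthogonal complement. We write $\Pi_S$ for the orthogonal projection on $S$. The oracle update acts on $\cL$ as the projection $P_jg=E(g\mid r,r_jx_j,x_{-j})$, and $P_js_j=a_j$, $P_jb_j=0$. Define
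\begin{equation}\label{Aj}
A_jg=P_jg+\ip g{b_j}^\top I_j^{-1}a_j,\qquad
\sigma_j(g)=\|g-P_jg\|^2+\ip g{b_j}^\top I_j^{-1}\ip g{b_j}.
\end{equation}
We shall see that update $j$ turns $G_ng$ into $G_nA_jg$ plus noise of variance $\sigma_j(g)$. In each formula the second term comes from the drawn parameter. For whole sweeps, put
\[
A=A_1\cdots A_p,\qquad \Sigma_1(g)=\sum_{j=1}^p\sigma_j(A_{j+1}\cdots A_pg),\qquad \Sigma_k(g)=\sum_{i=0}^{k-1}\Sigma_1(A^ig).
\]
Each $A_j$ fixes $\cN$ pointwise, and $\sigma_j(g)=\sigma_j(\Pi_\cH g)$. Thus $\Pi_\cH A^k=B^k\Pi_\cH$, where $B$ is the restriction of $\Pi_\cH A$ to $\cH$. Let $\varrho$ be the spectral radius of $B$.

Suppose that $\varrho<1$. Since $A^{k+1}g-A^kg=(A-\mathrm{Id})B^k\Pi_\cH g$, the sequence $A^kg$ converges geometrically to some $\Psi g\in\cN$. Likewise $\Sigma_k(g)$ converges to a finite $\Sigma_\infty(g)$. We then set
\begin{equation}\label{Gamma}
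\Gamma(g)=\|\Psi g\|^2+\Sigma_\infty(g).
\end{equation}

\subsection{The limit of one update}

Let $W=(Wg)_{g\in\cL}$ be the centered Gaussian process with covariance $\ip\cdot\cdot$, and let $\gamma$ be its law. This is the limit of $G_n$ under $\mu^n$. Let $\gamma_\Gamma$ be the law of the centered Gaussian process whose variance is the quadratic form $\Gamma$. A \emph{test functional} $F(W)$ is a bounded Lipschitz function of finitely many $Wg$. Test functionals are dense in $L^1(\gamma)$.

\begin{definition}
For $u_n\in L^1(\mu^n)$ and $U\in L^1(\gamma)$, write $u_n\lto U$ if
\[
\mu^n|u_n-F(G_n)|\to E|U-F(W)|
\]
for every test functional $F$. For imputation laws, $\nu_n\lto U$ means that $d\nu_n/d\mu^n\lto U$.
\end{definition}

In words, $\nu_n$ is approximated in total variation by reweighting $\mu^n$ with a function of the empirical process, and $U$ is that function. Approximating $U$ by test functionals shows that the densities are asymptotically uniformly integrable, so that $\nu_n$ is contiguous to $\mu^n$. It also shows that
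\begin{equation}\label{TVlim}
\nu_n\lto U,\quad \nu_n'\lto U'\quad\Longrightarrow\quad \TV(\nu_n,\nu_n')\to\tfrac12E|U-U'|.
\end{equation}
For a vector $c$ of linearly independent elements of $\cL$, let
\[
M(c)=\int\exp\big(v^\top Wc-\tfrac12v^\top\ip cc v\big)\,dv .
\]
Write $WP$ for the collection $(WPg)_{g\in\cL}$, and define
\[
\cK_jU=\frac{M(s_j)}{M(a_j)}\,E(U\mid WP_j),\qquad \cK=\cK_p\cdots\cK_1 .
\]

\begin{lemma}\label{LemStep}
If $\nu_n\lto U$, then $\nu_nK_j\lto\cK_jU$. If $W$ has density $U$ with respect to $\gamma$, then $\cK_jU$ is the density of the process $g\mapsto WA_jg+\xi(g)$, where $\xi$ is an independent centered Gaussian process with variance $\sigma_j$.
\end{lemma}

\subsection{Convergence of the imputation distributions}

Lemma \ref{LemStep} handles a fixed number of sweeps. To reach the stationary distribution we need two estimates that are uniform in $n$. The first is the main technical step. It shows that the chain reduces an entropy of order $o(n)$ to a constant and keeps it there.

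\begin{proposition}\label{PropEnt}
Let $\varrho<1$. There are $L<\infty$ and $\kappa\in(0,1)$ with the following property. For all large $n$, all $k\ge0$ and every imputation law $\nu$ of finite entropy, there is an imputation law $\tilde\nu$ such that
\[
\TV(\nu K^k,\tilde\nu)\le L\{D(\nu)+k\}/n,\qquad D(\tilde\nu)\le L\{1+\kappa^kD(\nu)\}.
\]
\end{proposition}

The second estimate takes the place of a minorization condition.

\begin{lemma}\label{LemMix}
For any $L,\varepsilon>0$ there are $l\in\mathbb N$ and $c>0$ with the following property. For all large $n$, if two imputation laws have entropy at most $L$ and $\TV(\nu,\nu')\ge\varepsilon$, then $\TV(\nu K^l,\nu'K^l)\le\TV(\nu,\nu')-c$.
\end{lemma}

The next two propositions address the hypotheses of the theorem.

\begin{proposition}\label{PropStab}
(a) If $\cK U=U$ for some probability density $U$, then $\varrho<1$.

(b) If $r$ is independent of $x$, no row has more than one missing value, and complete rows have positive probability, then $\varrho<1$.
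\end{proposition}

\begin{definition}
A sequence of imputation laws $\nu_n$ is \emph{admissible} if $\TV(\nu_n,\lambda_nK^{k_n})\to0$ for some imputation laws $\lambda_n$ with $D(\lambda_n)=o(n)$ and some $k_n$ with $k_n/\log n\to\infty$ and $k_n/n\to0$.
\end{definition}

Thus the output of a moderately long run is admissible if the starting imputations have vanishing Kullback--Leibler error per row. A stationary sequence is admissible if the chain reaches it from such a start in $o(n)$ sweeps.

\begin{proposition}\label{PropBdd}
Assume the setting of Lemma \ref{LemHyp}(iii). Let the models be valid, with compact convex parameter spaces, interior true values and continuous positive priors. Suppose that $\ell_{j,\beta}$ and its first two derivatives in $\beta$ are bounded and continuous in $\beta$, and that $\mu(\ell_{j,\beta_j^0}-\ell_{j,\beta})\ge c|\beta-\beta_j^0|^2$ for some $c>0$. Then there is $\tau>0$ such that, for every missing-at-random mechanism with $\pr(r_j=0\mid x)\le\tau$ for all $j$ and $x$:

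(a) C1--C4 hold and $\varrho<1$;

(b) $\lambda_nK^{k_n}$ is admissible for arbitrary imputation laws $\lambda_n$ whenever $k_n/\log n\to\infty$. In particular, every stationary sequence is admissible.
\end{proposition}

We can now state the main result.

\begin{theorem}\label{ThmMain}
Assume C1--C4.

(a) If $\varrho<1$, then $\gamma_\Gamma$ has a density $U_\Gamma$ with respect to $\gamma$, and $\nu_n\lto U_\Gamma$ for every admissible sequence.

(b) Let the $\nu_n$ be stationary. Then $\nu_n\lto U$ for some $U$ if and only if $\varrho<1$ and
\begin{equation}\label{G}
\nu_n(E_n)\to0\quad\text{whenever the events $E_n$, defined in terms of $\zz$, are rare.}
\end{equation}
Condition \eqref{G} implies that $\nu_n$ is admissible, so the limit is then $U_\Gamma$.
\end{theorem}

\begin{remark}
Condition \eqref{G} is a form of consistency. It asks only that the completed data pass every test that genuine data fail with exponentially small probability. Part (b) shows that the two hypotheses cannot be weakened. In particular, under C1--C4 they follow from any set of conditions that gives convergence to a regular Bayesian imputation (Section \ref{SecComp}), including the conditions of \cite[Theorem 1]{Liu}.
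\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
(a) We may take $\nu_n=\lambda_nK^{k_n}$. Fix $k$, and let
\[
d_i=\TV(\lambda_nK^{k_n-k+i},\mu^nK^i),\qquad 0\le i\le k.
\]
By Proposition \ref{PropEnt}, all the laws in this display are within $o(1)$ of imputation laws of entropy at most $2L$. Given $\varepsilon$, take $l$ and $c$ from Lemma \ref{LemMix} for this entropy bound. The $d_i$ are nonincreasing, and $d_{i+l}\le d_i-c+o(1)$ whenever $d_i\ge2\varepsilon$. Hence $\limsup_nd_k\le2\varepsilon$ once $k>l(1+1/c)$. That is,
\begin{equation}\label{swap}
\lim_{k\to\infty}\limsup_{n\to\infty}\TV(\nu_n,\mu^nK^k)=0 .
\end{equation}
By Lemma \ref{LemStep}, $\mu^nK^k\lto\cK^k1$, and $\cK^k1$ is the density of the centered Gaussian process with variance $\|A^kg\|^2+\Sigma_k(g)$. By \eqref{TVlim} and \eqref{swap}, these densities are Cauchy in $L^1(\gamma)$, and their limit $U$ satisfies $\nu_n\lto U$. The variances converge to $\Gamma(g)$, so $U$ is the density of $\gamma_\Gamma$.

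(b) If $\nu_n\lto U$, then Lemma \ref{LemStep} and \eqref{TVlim} give $\cK U=U$. Hence $\varrho<1$ by Proposition \ref{PropStab}(a), and \eqref{G} follows from contiguity.

Conversely, assume \eqref{G} and let $u_n=d\nu_n/d\mu^n$. For each $\varepsilon>0$ the event $u_n>e^{n\varepsilon}$ is rare, by Markov's inequality. So $\nu_n(u_n>e^{n\varepsilon_n})\to0$ for some $\varepsilon_n\downarrow0$. Put $\bar u_n=u_n1\{u_n\le e^{n\varepsilon_n}\}$, and let $\lambda_n$ have density $\bar u_n+1-E(\bar u_n\mid\OO)$. This is an imputation law with entropy at most $\log(e^{n\varepsilon_n}+1)=o(n)$. By stationarity, $\TV(\nu_n,\lambda_nK^k)\le\TV(\nu_n,\lambda_n)\to0$ uniformly in $k$. Thus $\nu_n$ is admissible, and (a) applies when $\varrho<1$.
\end{proof}

\section{Compatible conditional models}\label{SecComp}

Let $\nu_n^B$ be the imputation law given by the posterior predictive distribution of a positive joint model $f(x\mid\theta)$. Suppose that $f(\cdot\mid\theta^0)=f_0$, with score $s$ whose coordinates lie in $\cL$. We call $\nu_n^B$ \emph{regular} if it has the following standard properties \cite[Chapters 7 and 10]{vdV}.
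\begin{itemize}
\item The observed information $I_o=\ip{\Pi_\cN s}{\Pi_\cN s}$ is nonsingular.
\item Under $\mu^n$, the log likelihood ratio at $\theta^0+v/\sqrt n$ is $v^\top G_nc-\frac12v^\top\ip ccv+o_p(1)$, uniformly over bounded $v$. Here $c=s$ for the complete data and $c=\Pi_\cN s$ for the observed data.
\item The observed-data posterior of $v$ is within $o_p(1)$ of $N(I_o^{-1}G_n\Pi_\cN s,I_o^{-1})$ in total variation.
\end{itemize}
Bayesian imputation is a single update that redraws all the missing values. The proof of Lemma \ref{LemStep} covers this update and gives
\begin{equation}\label{UB}
\nu_n^B\lto U^B=M(s)/M(\Pi_\cN s).
\end{equation}
The limit is the density of a centered Gaussian process with variance $\Gamma^B(g)=\|A^Bg\|^2+\sigma^B(g)$. Here $A^B$ and $\sigma^B$ are given by \eqref{Aj}, with $(\Pi_\cN,\Pi_\cN s,\Pi_\cH s,I_o)$ in place of $(P_j,a_j,b_j,I_j)$.

Let $T$ and $T_j$ be the spans of the coordinates of $s$ and $s_j$. For a function $g$ of $x$, let $Q_jg=g-E(g\mid x_{-j})$.

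\begin{theorem}\label{ThmBayes}
Assume C1--C4. Let $\nu_n$ be admissible and $\nu_n^B$ regular.

(a) If $\varrho<1$, then $\TV(\nu_n,\nu_n^B)\to\frac12E|U_\Gamma-U^B|$.

(b) Suppose that $\pr(r_j=0\mid x)>0$ almost surely for each $j$. Then
\[
\TV(\nu_nK_1\cdots K_j,\nu_n^B)\to0\quad\text{for all }j=0,\dots,p
\]
if and only if
\begin{equation}\label{crit}
T_j\subset T\quad\text{and}\quad Q_jT=T_j\qquad\text{for all }j=1,\dots,p.
\end{equation}
No assumption on $\varrho$ is needed in (b), because \eqref{crit} implies $\varrho<1$.
\end{theorem}

\begin{remark}
The equality in \eqref{crit} is compatibility to first order, since $Q_js$ is the score of $f(x_j\mid x_{-j},\theta)$. Given the equality, the inclusion says that the Fisher information in the marginal law of $x_{-j}$ has rank $\dim T-\dim T_j$. This is the local version of the condition in \cite{Hughes}. The criterion involves neither the priors nor the missingness mechanism. It implies $Q_jT_k\subset T_j$ for all $j,k$, which can be checked without choosing a joint model.
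\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmBayes}]
Part (a) follows from Theorem \ref{ThmMain}, \eqref{TVlim} and \eqref{UB}.

For (b), we first show that the stated convergence is equivalent to
\begin{equation}\label{inv}
\cK_jU^B=U^B\quad\text{for all }j.
\end{equation}
The convergence implies $\TV(\nu_n^BK_j,\nu_n^B)\to0$, and hence \eqref{inv} by Lemma \ref{LemStep}. Conversely, \eqref{inv} gives $\varrho<1$ by Proposition \ref{PropStab}(a), and $\Gamma^B(g)=\Gamma^B(A^kg)+\Sigma_k(g)$ by Lemma \ref{LemStep}. The form $\Gamma^B$ is continuous and equals $\|\cdot\|^2$ on $\cN$. Letting $k\to\infty$ gives $\Gamma^B=\Gamma$. The convergence now follows from Theorem \ref{ThmMain}(a), Lemma \ref{LemStep} and \eqref{inv}.

It remains to compare \eqref{inv} with \eqref{crit}. Gaussian integration gives $E\{M(s)\mid WP_j\}=M(P_js)$, and $M(\Pi_\cN s)$ is a function of $WP_j$. So $\cK_jU^B=U^B$ is equivalent to
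\[
M(s)/M(P_js)=M(s_j)/M(a_j).
\]
Both sides have mean one. Up to a constant factor, $M(c)=\exp\{\frac12\sum_i(We_i)^2\}$, where the $e_i$ are an orthonormal basis of the span of $c$. The identity therefore holds if and only if
\begin{equation}\label{proj}
\Pi_T-\Pi_{P_jT}=\Pi_{T_j}-\Pi_{P_jT_j}.
\end{equation}

Suppose that \eqref{crit} holds. Then $T=T_j\oplus S$, where $S$ consists of functions of $x_{-j}$. The projection $P_j$ fixes $S$, so $P_jT=P_jT_j\oplus S$. Both sums are orthogonal, and \eqref{proj} follows.

Conversely, applying $\mathrm{Id}-P_j$ to \eqref{proj} gives $(\mathrm{Id}-P_j)(\Pi_T-\Pi_{T_j})=0$. For a function $g$ of $x$ we have $g-P_jg=(1-r_j)Q_jg$, which vanishes only if $Q_jg=0$. Hence $Q_j\Pi_T=\Pi_{T_j}$ on functions of $x$, and so $Q_jT=T_j$. The adjoint identity $\Pi_TQ_j=\Pi_{T_j}$ gives $T_j\subset T$.
\end{proof}

\section{Incompatible conditional models}\label{SecIncomp}

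When \eqref{crit} fails, the Bayesian justification of Rubin's rules \cite{Rubin} is not available, but Theorem \ref{ThmMain} still determines the sampling distribution. Let $\hat\psi$ be a scalar complete-data estimator such that, under $\mu^n$,
\[
\sqrt n(\hat\psi-\psi^0)=G_ng+o_p(1),\qquad g\in\cL .
\]
Produce $m\ge1$ completed data sets, independently given $\OO$, each with law $\nu_n$. Let $\bar\psi$ be the average of the $m$ estimates.

To estimate the variance, let $\hat g$ be a complete-data estimate of $g$ with $\MM(\hat g-g)^2=o_p(1)$ under $\mu^n$. Run each chain for $k$ more sweeps. For $t=1,\dots,kp$, let $j(t)$ be the variable updated at time $t$, let $\beta_t$ be the parameter drawn, and let $\zz^t$ be the resulting state. Let $\hat a_{it}$ and $\hat b_{it}$ be the values of $a_{j(t)}$ and $b_{j(t)}$ at $z_i^t$, with the score evaluated at $\beta_t$. Start from $w_i=\hat g(z_i^{kp})$, and for $t=kp,\dots,1$ compute
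\begin{equation}\label{back}
\hat I_t=\frac1n\sum_i\hat a_{it}\hat a_{it}^\top,\qquad
\hat c_t=\hat I_t^{-1}\frac1n\sum_i\hat b_{it}w_i,\qquad
w_i\leftarrow w_i+\hat c_t^\top\hat a_{it}.
\end{equation}
Let $\bar w_i$ and $\bar q$ be the averages over the $m$ chains of the final $w_i$ and of $\sum_t\hat c_t^\top\hat I_t\hat c_t$. Put
\[
\hat v_k=\frac1n\sum_i\bar w_i^2+\frac{\bar q}{m}.
\]

\begin{theorem}\label{ThmVar}
Assume C1--C4 and $\varrho<1$, and let $\nu_n$ be admissible.

(a) $\sqrt n(\bar\psi-\psi^0)$ converges in law to $N(0,v)$, where $v=\|\Psi g\|^2+\Sigma_\infty(g)/m$.

(b) For fixed $k$, $\hat v_k$ converges in probability to a constant $v_k$, and $v_k-v=O(\kappa^k)$ for every $\kappa\in(\varrho,1)$. Hence $\hat v_k$ is consistent for $v$ if $k\to\infty$ sufficiently slowly.
\end{theorem}

\begin{remark}
The proof shows that the within- and between-imputation variances, multiplied by $n$, estimate $\|g\|^2$ and $\Sigma_\infty(g)$. With many imputations, Rubin's variance estimator is therefore correct if and only if $\|\Psi g\|^2=\|g\|^2+\Sigma_\infty(g)$.
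\end{remark}

\section{Examples}\label{SecEx}

In these examples the priors are proper, continuous and positive, and $0<\pr(r_j=0\mid x)<1$.

\begin{example}[linear regressions]\upshape
Let $f_0$ be Gaussian, and regress each variable linearly on all the others. Conditions C1--C4 hold with $V=C(1+|x|^2)$. For the joint normal model, $T$ is the space of centered polynomials of degree at most two. If $e_j$ is the $j$th regression error, then $T_j$ is spanned by $e_j$, $e_j^2-Ee_j^2$ and the $e_jx_k$, $k\ne j$. Writing a polynomial in terms of $(e_j,x_{-j})$ verifies \eqref{crit}. So admissible iterative imputations are equivalent to any regular imputation from the normal model, for every $p$ and every missing-at-random mechanism of this kind. No drift function has to be constructed.
\end{example}

\begin{example}[a binary and a continuous variable]\upshape
Let $x_1$ be binary, and let $x_2$ given $x_1$ be normal with constant variance and nonzero slope. Use logistic and linear regression. These models are compatible \cite[Example 3]{Liu}. Under the missingness of Proposition \ref{PropStab}(b), C1--C4 hold and $\varrho<1$, so Theorems \ref{ThmMain} and \ref{ThmVar} apply. Now $T_1$ contains $g=x_1-E(x_1\mid x_2)$, and $Q_2g$ is bounded and nonzero. Every nonzero element of $T_2$ is unbounded, so $Q_2T_1\not\subset T_2$. Thus \eqref{crit} fails for every regular joint model. This proves the lack of equivalence anticipated in the discussion of \cite{Liu}.
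\end{example}

\begin{example}[valid but unstable models]\label{ExBad}\upshape
Let $x_1,\dots,x_4,y_1,\dots,y_4$ be independent and uniform on $\{-1,1\}$, updated in this order. Independently of their values, all the $x_j$ are missing with probability $0.45$, all the $y_j$ are missing with probability $0.45$, and otherwise the row is complete. Put
\[
X=\prod_jx_j,\qquad Y=\prod_jy_j,\qquad u=\tfrac12X\sum_jy_j,\qquad u'=\tfrac12Y\sum_jx_j .
\]
Impute $x_j$ from the logistic model proportional to $\exp\{\beta(x_jY+u)\}$, and $y_j$ from the one proportional to $\exp\{\beta(y_jX+u')\}$. Each model has its own parameter and is correct at $\beta=0$. Conditions C1--C4 hold, with $I_j=2\times0.55$.

The adjoint of $B$ is $A_p^*\cdots A_1^*$ on $\cH$, where $A_j^*\phi=P_j\phi+b_j^\top I_j^{-1}\ip{a_j}\phi$. Let $\phi\in\cH$ equal $2u+u'$ on the rows where $y$ is missing. Since $E\{(x_jY+u)(2u+u')\}=5/2$, each of the first four updates has
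\[
I_j^{-1}\ip{a_j}\phi=\frac{0.45\times2.5}{1.1}=\frac{45}{44}=:c .
\]
On the rows where $x$ is missing, these updates average out the old value of $\phi$ and the first three copies of $u$. What remains is $c(\sum_jx_jY+u)=c(2u'+u)$. By symmetry, the last four updates then produce $c^2(2u+u')$ on the rows where $y$ is missing.

So if $\phi=c^{-1}(2u'+u)$ on the rows where $x$ is missing, then $\phi$ is an eigenfunction with eigenvalue $c^2$. Hence $\varrho\ge(45/44)^2>1$, and by Theorem \ref{ThmMain}(b) no stationary sequence has a limit. Even if the chain starts from the true missing values, the asymptotic variance of $G_n\phi$ grows geometrically in the number of sweeps, by Lemma \ref{LemStep} and \eqref{noise} below.
\end{example}

\section{Discussion}

For valid models, the large-sample behavior of iterative imputation is governed by the operator $A$. Its spectral radius on $\cH$ decides stability, and the limit of its powers gives the influence function of the combined estimator as $m\to\infty$. The recursion \eqref{back} applies its powers empirically.

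The results have limits. The dimension is fixed, the models must be correct, and we give no rate in total variation. Conditions C2--C4 are not implied by the hypotheses of \cite{Liu}, so our theorems extend theirs within the class of models satisfying these conditions. Beyond Proposition \ref{PropBdd}, the global condition \eqref{G} for the stationary distribution has to be checked separately, although it is not needed for runs from a consistent start. Finally, Example \ref{ExBad} shows instability on the $\sqrt n$ scale. We have not determined where that chain eventually settles.

\appendix

\section{Proofs in Sections \ref{SecBack} and \ref{SecValid}}

The letters $C$ and $c$ denote positive constants that may change from line to line. We write $\Delta g=\MM g-\mu g$.

\subsection{Entropy and hypercontractivity}

We use the entropy inequality
\begin{equation}\label{DV}
\nu Y\le\KL(\nu\|\nu')+\log\nu'e^Y .
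\end{equation}
Adjoining the draw in Step 1 does not change the divergence between two laws of $\zz$. Taking $Y=cn1_E$, we see that a rare event $E$ has probability at most $\{D(\nu)+1\}/(cn)$ under $\nu$.

Condition C4 extends to $n$ rows, given $\OO$, by applying it to one row at a time. Put $\omega=(1-\alpha)/\alpha<1$, and let $(\zz,\zz')$ be an oracle sweep started from $\mu^n$. Apply C4 to $1+\varepsilon\phi$ and $1+\varepsilon\psi$, where $\phi,\psi$ are bounded and have mean zero given $\OO$. The terms of order $\varepsilon^2$ give $E\phi(\zz)\psi(\zz')\le\frac\omega2(\|\phi\|^2+\|\psi\|^2)$. By scaling and density,
\begin{equation}\label{gap}
E\phi(\zz)\psi(\zz')\le\omega\|\phi\|\,\|\psi\|\qquad\text{whenever }E(\phi\mid\OO)=E(\psi\mid\OO)=0.
\end{equation}
In particular, $P_1\cdots P_p$ has norm at most $\omega$ on $\cH$.

Next consider an update of variable $j$ that uses any random parameter $\beta_j^0+\delta$ in Step 2. Its \emph{cost} is
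\[
H=E\sum_{i:r_{ij}=0}\KL\{h_j(\cdot\mid x_{i,-j},\beta_j^0+\delta)\,\|\,h_j(\cdot\mid x_{i,-j},\beta_j^0)\}.
\]
By the chain rule and convexity, the update increases the entropy by at most $H$. For the same reasons, if a sweep with costs $H_1,\dots,H_p$ starts from an imputation law of finite entropy $D$, then the joint law of its endpoints has divergence at most $D+\sum_jH_j$ from that of $(\zz,\zz')$.

Let $u,u'$ be the densities of the two endpoints, and let $D'$ be the final entropy. Both densities have mean one given $\OO$, so C4 gives $Eu(\zz)^\alpha u'(\zz')^\alpha\le1$. Now \eqref{DV} with $Y=\alpha\log u+\alpha\log u'$ yields $\alpha(D+D')\le D+\sum_jH_j$. Thus
\begin{equation}\label{sweep}
D'\le\omega D+2\sum_jH_j .
\end{equation}
The link between hypercontractivity and entropy inequalities of this kind is from \cite{CCE}.

\medskip
\begin{proof}[Proof of Lemma \ref{LemHyp}]
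Condition on $O$. In case (i), $z$ and $z'$ are independent, and Jensen's inequality applies.

In case (ii), the missing parts of $z$ and $z'$ are jointly normal, with a covariance that depends only on $r$. The second has a nonsingular law given the first. So all canonical correlations are at most some $\rho_0\in(0,1)$. Nelson's inequality \cite{Nelson} states that $E\phi(z)\psi(z')\le\|\phi\|_{1+\rho_0}\|\psi\|_{1+\rho_0}$ in this situation. This is C4 with $\alpha=1/(1+\rho_0)$.

In case (iii), let $q$ be the law of $z$ and $J$ the law of $(z,z')$. Then $dJ/d(q\otimes q)\in[c,1/c]$ for some $c\in(0,1)$ depending only on $f_0$. Under $q\otimes q$, entropy is subadditive:
\[
\mathrm{Ent}\,F\le E\,\mathrm{Ent}(F\mid z)+E\,\mathrm{Ent}(F\mid z').
\]
Each term is an infimum of $E\{F\log(F/t)-F+t\}$, over constants $t$ or over functions of the conditioning variable. The integrand is nonnegative. So the inequality holds under $J$ with an extra factor $c^{-2}$ on the right, as in \cite{HS}. For a law $J'$ with marginals $q_1,q_2$ and $F=dJ'/dJ$, it reads
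\[
\alpha\{\KL(q_1\|q)+\KL(q_2\|q)\}\le\KL(J'\|J),\qquad\alpha=1/(2-c^2).
\]
Let $\log\phi$ and $\log\psi$ be bounded, and take $dJ'\propto\phi^\alpha\psi^\alpha\,dJ$. By the last display and \eqref{DV},
\[
\log J(\phi^\alpha\psi^\alpha)=\alpha\,q_1\log\phi+\alpha\,q_2\log\psi-\KL(J'\|J)\le\alpha\log q\phi+\alpha\log q\psi .
\]
General $\phi,\psi$ follow by monotone limits.
\end{proof}

\subsection{One update}

Fix $j$ and omit it from $s_j,a_j,b_j,I_j,\beta_j^0,\ell_{j,\beta}$. Let $y=\beta-\beta^0$ be the error of the draw in Step 1, and put $\mathcal S(y)=\MM\{r_j(\ell_{\beta^0+y}-\ell_{\beta^0})\}$. Since $\pr(r_j=1\mid x)$ is free of $x_j$, we have $\mu a=\mu b=0$ and $\mu(r_j\nabla^2\ell_{\beta^0})=-I$. Similarly $\mu\{(1-r_j)\nabla^2\ell_{\beta^0}\}=-\ip bb$.

\begin{lemma}\label{LemPost}
For each small $\varepsilon>0$ there are an event $\mathcal E$ with rare complement and a function $\hat y$ of $\zz$ such that
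\[
|\hat y-I^{-1}\MM a|\le C\varepsilon|\MM a|\ \text{ on }\mathcal E,\qquad E(|y-\hat y|^21_{\mathcal E}\mid\zz)\le C/n\ \text{ for large }n.
\]
The constant $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least eigenvalue of $I$, and take $\varepsilon\le\lambda/6$. By dominated convergence we can choose $\eta_1$ so small that $e=\sup_{|y|\le\eta_1}|\nabla^2\ell_{\beta^0+y}-\nabla^2\ell_{\beta^0}|$ has $\mu e\le\varepsilon$. Let $\mathcal E$ be the event
\[
|\MM(r_j\nabla^2\ell_{\beta^0})+I|\le\varepsilon,\qquad\MM e\le2\varepsilon,\qquad|\MM a|\le\lambda\eta_1/8,\qquad|y|\le\eta_1 .
\]
Its complement is rare by Chernoff's bound and C3.

Under the first three inequalities, $\nabla^2\mathcal S$ is within $3\varepsilon$ of $-I$ on the ball of radius $\eta_1$. The maximizer $\hat y$ on this ball satisfies $0\le\mathcal S(\hat y)\le|\MM a||\hat y|-\lambda|\hat y|^2/4$. So $|\hat y|\le4|\MM a|/\lambda\le\eta_1/2$, and $\nabla\mathcal S(\hat y)=0$. This gives $|\MM a-I\hat y|\le3\varepsilon|\hat y|$, which proves the first claim.

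On the ball, $c|y-\hat y|^2\le\mathcal S(\hat y)-\mathcal S(y)\le C|y-\hat y|^2$, and the prior is bounded above and below. Comparing Gaussian integrals proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemStep} and of \eqref{UB}]
By the central limit theorem, $u_n\lto U$ holds if and only if, for every $\varepsilon>0$, some test functional has $E|U-F(W)|\le\varepsilon$ and $\limsup\mu^n|u_n-F(G_n)|\le\varepsilon$. So the relation is linear, and it is preserved by multiplication by a test functional. We need two more facts.

First, let $u_n\ge0$ and $u_n-U(G_n)=o_p(1)$, where $U$ is a continuous function of finitely many coordinates. If $\mu^nu_n\to EU<\infty$, then $u_n\lto U$. This follows from $|u_n-F|=u_n+F-2\min(u_n,F)$, whose last term is bounded and converges in law.

Second, let $P$ be $P_j$ or $\Pi_\cN$, and let $P^{\otimes n}$ be the corresponding conditional expectation for $n$ rows. Then
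\begin{equation}\label{cond}
u_n\lto U\quad\Longrightarrow\quad P^{\otimes n}u_n\lto E(U\mid WP).
\end{equation}
Both maps are contractions in $L^1$, so it suffices to treat $u_n=F(G_n)$. Given the conditioning variables, $G_n(g-Pg)$ is a sum of independent centered terms. By the law of large numbers, its conditional covariances converge to those of $W(g-Pg)$ and Lindeberg's condition holds. Hence $P^{\otimes n}F(G_n)-\bar F(G_n)\to0$ in $L^1$, where $\bar F=E(F\mid WP)$ is again a test functional. This proves \eqref{cond}.

Now work under $\mu^n$ and put $v=\sqrt n\,y$. By C2 and the law of large numbers, uniformly over bounded $v$,
\begin{align*}
n\mathcal S(v/\sqrt n)&=v^\top G_na-\tfrac12v^\top Iv+o_p(1),\\
\log\Lambda_n(v):=\sum_{i:r_{ij}=0}(\ell_{\beta^0+v/\sqrt n}-\ell_{\beta^0})(x_i)&=v^\top G_nb-\tfrac12v^\top\ip bbv+o_p(1).
\end{align*}
Lemma \ref{LemPost} shows that $v$ is tight. The first expansion therefore puts its posterior within $o_p(1)$ of $N(I^{-1}G_na,I^{-1})$ in total variation.

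The density of $K_j$ relative to the oracle update is the posterior mean $\Lambda_{n,j}$ of $\Lambda_n(v)$. The posterior and its normal approximation depend only on entries that are not redrawn, and $\Lambda_n(v)$ has mean one given those entries. Replace the posterior by the normal approximation restricted to $|v|\le R$. This changes $\Lambda_{n,j}$ in $L^1$ by at most the expected variation norm of the difference, which tends to zero as $n\to\infty$ and then $R\to\infty$. The second expansion now gives
\begin{equation}\label{LAN}
\Lambda_{n,j}=\{M(s)/M(a)\}(G_n)+o_p(1).
\end{equation}

The update maps a density $u_n$ to $\Lambda_{n,j}P_j^{\otimes n}u_n$. This map and $\cK_j$ preserve integrals and contract $L^1$. So it suffices to treat $u_n=F(G_n)$ with $F\ge0$. For these, the first assertion follows from \eqref{LAN} and the two facts above.

For the second assertion, note that
\[
M(s)/M(a)=\int\exp\big(v^\top Wb-\tfrac12v^\top\ip bbv\big)\,N(dv;I^{-1}Wa,I^{-1}).
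\]
Thus $\cK_j$ keeps $WP_j$, draws $v$ from this normal law, and draws $W(\mathrm{Id}-P_j)$ afresh from its standard law tilted by the exponential. The tilt shifts $W(g-P_jg)$ by $\ip gb^\top v$. This gives \eqref{Aj}.

For \eqref{UB}, repeat the argument with $u_n=1$, $P=\Pi_\cN$, $a=\Pi_\cN s$ and $b=\Pi_\cH s$, where $s$ is the joint score. Regularity supplies the expansions and the normal approximation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemMix}]
Let $u,u'$ be the densities of $\nu,\nu'$, and put $w^\pm=(u-u')_\pm$. These two functions have the same conditional mean $\bar w$ given $\OO$, and $E\bar w=\TV(\nu,\nu')\ge\varepsilon$. The entropy bound gives $E(w^\pm1\{w^\pm>R\})\le(L+1)/\log R$ for $R>1$.

Let $\zz^0,\dots,\zz^{lp}$ be the oracle chain started from $\mu^n$. Truncating at $R$ and using \eqref{gap}, we obtain
\[
E\big|E\{w^\pm(\zz^0)\mid\zz^{lp}\}-\bar w\big|\le\omega^lR+2(L+1)/\log R\le\varepsilon/8
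\]
for a suitable $R$ and then $l$.

The iterative path has density $\Lambda=\prod_t\Lambda_{n,j(t)}(\zz^t)$ relative to the oracle path. By \eqref{LAN}, $1/\Lambda$ is tight. Since the $w^\pm$ are uniformly integrable, there is $c>0$, depending only on $L$ and $\varepsilon$, such that $E\{w^\pm(\zz^0)1(\Lambda<c)\}\le\varepsilon/8$ for large $n$.

After $l$ sweeps, $w^\pm$ becomes
\[
E\{w^\pm(\zz^0)\Lambda\mid\zz^{lp}\}\ge c(\bar w-e^\pm),\qquad\text{where }e^\pm\ge0\text{ and }Ee^\pm\le\varepsilon/4 .
\]
The minimum of these two functions has integral at least $c\varepsilon/2$. That integral is exactly the decrease in total variation distance.
\end{proof}

\subsection{The entropy bound}

Fix a radius $\eta>0$, and put
\[
[Y]^2=nE\min(|Y|^2,\eta^2).
\]
Then $[\,\cdot\,]$ is subadditive, and $[tY]\le\max(1,|t|)[Y]$.

Consider an update of variable $j$ from a state of finite entropy $D$. Let Step 2 use $\beta^0+\delta$, where $\delta\in\{0,y\}$ and $|\delta|\le\eta$. The choice of $\delta$ may depend on $y$ and on the past. Primes refer to the new state.

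Call $Y$ \emph{negligible} if, for every $\varepsilon>0$, we have $[Y]^2\le\varepsilon D+C_\varepsilon$ for all small $\eta$ and large $n$. The thresholds and $C_\varepsilon$ must not depend on the law of the state or on the rule for $\delta$. Linear combinations of negligible variables are negligible, and so are their products with indicators. We shall use repeatedly that a rare event, defined without reference to $\eta$, contributes at most $\eta^2(D+1)/c$ to $[Y]^2$.

\begin{lemma}\label{LemLin}
Let $g$ be subexponential. The following hold for small $\eta$ and large $n$, with $C$ independent of $\eta$ and $g$.
\begin{itemize}
\item[(i)] If $\varsigma>\mathrm{var}_\mu g$, then $[\Delta g]^2\le4\varsigma(D+2)$ for $\eta\le\eta_0(g,\varsigma)$.
\item[(ii)] $y-I^{-1}\Delta a$ is negligible, and $nE|\delta|^2\le C(D+1)$.
\item[(iii)] The cost satisfies $H\le CnE|\delta|^2+C\eta^2(D+1)$. Hence $D'\le C(D+1)$.
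\item[(iv)] $\Delta'g-\Delta P_jg-\ip gb^\top\delta$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Chernoff's bound gives $\mu^n(|\Delta g|>t)\le2e^{-nt^2/(2\varsigma)}$ for $t\le\eta_0$. Integrating, we get $\mu^n\exp\{n\min(|\Delta g|^2,\eta^2)/(4\varsigma)\}\le3$. Now apply \eqref{DV}.

(ii) Take $\mathcal E$ and $\hat y$ from Lemma \ref{LemPost}, and recall that $\MM a=\Delta a$. We have $[(y-\hat y)1_{\mathcal E}]^2\le C$. Also,
\[
[(\hat y-I^{-1}\Delta a)1_{\mathcal E}]^2\le C^2\varepsilon^2\,nE\min\{|\Delta a|^2,(\eta/C\varepsilon)^2\}.
\]
For small $\eta$ this is at most a constant times $\varepsilon^2(D+2)$, by (i) with radius $\eta/(C\varepsilon)$. The complement of $\mathcal E$ is rare. This proves the first claim. The second follows from $nE|\delta|^2\le[y]^2$ and (i).

(iii) Expand $\ell_{\beta^0}$ about $\beta^0+\delta$. By C2, the divergence for row $i$ is at most $|\delta|^2V(x_i)$. Therefore
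\[
H\le2(\mu V)\,nE|\delta|^2+\eta^2\,nE(\MM V-2\mu V)_+ .
\]
For small $c$ we have $\mu e^{c(V-2\mu V)}\le1$, and so $\mu^n\exp\{cn(\MM V-2\mu V)_+\}\le2$. By \eqref{DV}, $nE(\MM V-2\mu V)_+\le(D+1)/c$. Finally, $D'\le D+H$.

(iv) First let $g$ be bounded. Let $P_{j,\delta}$ be the update of one row with parameter $\beta^0+\delta$. By conditional independence, $nE(\MM'g-\MM P_{j,\delta}g)^2\le\|g\|_\infty^2$. By Taylor's formula and C2,
\[
|P_{j,\delta}g-P_jg-\delta^\top q|\le\|g\|_\infty|\delta|^2V,\qquad q=P_j(gb).
\]
Here $\mu q=\ip gb$ and $|q|\le\|g\|_\infty V$. Outside the rare event $\{|\Delta q|>\varepsilon\}\cup\{\MM V>2\mu V\}$, it follows that
\[
|\MM P_{j,\delta}g-\MM P_jg-\ip gb^\top\delta|\le(\varepsilon+2\eta\|g\|_\infty\,\mu V)|\delta| .
\]
Since $\mu P_jg=\mu g$, the bound in (ii) proves the claim for bounded $g$.

In general, write $g=g_1+g_2$ with $g_1$ bounded and $\mu g_2^2<\varepsilon$. Both $g_2$ and $P_jg_2$ are subexponential. By (i)--(iii), each of $[\Delta'g_2]^2$, $[\Delta P_jg_2]^2$ and $[\ip{g_2}b^\top\delta]^2$ is at most $C\varepsilon(D+1)$ for small $\eta$.
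\end{proof}

\begin{proof}[Proof of Proposition \ref{PropEnt}]
Let $t$ count single updates, and let $y_t$ be the error of the $t$th draw. Let $\zeta$ be the first $t$ with $|y_t|>\eta$. Define the \emph{stopped chain} by using $\delta_t=y_t1\{t<\zeta\}$ in Step 2. It agrees with the iterative chain before $\zeta$, and it makes oracle updates from then on. Its states have imputation laws. Let $D_k$ be its entropy after $k$ sweeps.

\emph{Step 1: the draws forget the past.} Fix $l$, and place the time origin at the start of any sweep, where the entropy is $D$. By Lemma \ref{LemLin}(iii), the entropies during the next $l+1$ sweeps are at most $C_l(D+1)$. So a variable that is negligible at one of these updates is also negligible relative to $D$. By Lemma \ref{LemLin}(ii) and (iv),
\[
(\Delta_tg-\Delta_{t-1}A_{j(t)}g)\,1\{t<\zeta\}
\]
is negligible for every subexponential $g\in\cL$. The operators $A_j$ and $\Pi_\cN$ preserve subexponential functions, by Jensen's inequality and C2. Iterating, we find that for $t=lp+j$,
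\[
\delta_t=1\{t<\zeta\}\,\Delta_0g_l+\text{a negligible term},\qquad g_l=A^lA_1\cdots A_{j-1}I_j^{-1}a_j,
\]
where the operators act coordinatewise.

Now split $g_l$ into its two components. Since $\OO$ has its true law, $[\Delta_0\Pi_\cN g_l]^2\le\|g_l\|^2$. Since $\varrho<1$, $\|\Pi_\cH g_l\|\to0$ as $l\to\infty$. Given $\varepsilon>0$, we choose $l$ large and then apply Lemma \ref{LemLin}(i) to $\Pi_\cH g_l$. For all small $\eta$ and large $n$, this gives
\begin{equation}\label{forget}
nE|\delta_t|^2=[\delta_t]^2\le\varepsilon D+C_\varepsilon,\qquad lp<t\le(l+1)p.
\end{equation}

\emph{Step 2: the entropy contracts.} Combining \eqref{sweep}, Lemma \ref{LemLin}(iii) and \eqref{forget} gives
\[
D_{k+1}\le(\omega+C\eta^2)D_k+C\varepsilon D_{k-l}+C_\varepsilon,\qquad k\ge l .
\]
Here $C$ does not depend on $\varepsilon$, $l$ or $\eta$. Fix $\varepsilon$, then $l$, and then $\eta$, so that $\omega+C\eta^2+C\varepsilon<1$. Since $D_k\le C_l(D_0+1)$ for $k\le l$, induction gives $D_k\le L(1+\kappa^kD_0)$ for some $L$ and $\kappa<1$.

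\emph{Step 3: stopping is unlikely.} By C3, the event $|y_t|>\eta$ is rare. Its probability is therefore at most $C(1+\kappa^iD_0)/n$ when $t$ belongs to sweep $i+1$. Summing over $t$ gives $\pr(\zeta\le kp)\le C(D_0+k)/n$. We take $\tilde\nu$ to be the law of the stopped chain after $k$ sweeps, and enlarge $L$ if necessary.
\end{proof}

\subsection{Stability and admissibility}

\begin{proof}[Proof of Proposition \ref{PropStab}]
(a) Put $g_p=g$, $g_{j-1}=A_jg_j$ and $e_j=\|g_j-P_jg_j\|$. Then $\sum_je_j^2\le\Sigma_1(g)$. Since $\ip{g_j}{b_j}=\ip{g_j-P_jg_j}{b_j}$, both $\|g_{j-1}-g_j\|$ and $\|g_{j-1}-P_jg_j\|$ are at most $Ce_j$. So $g_0$ is within $C\sum_je_j$ of both $g$ and $P_1\cdots P_pg$. By \eqref{gap},
\begin{equation}\label{noise}
(1-\omega)\|\Pi_\cH g\|\le\|g-P_1\cdots P_pg\|\le C\,\Sigma_1(g)^{1/2}.
\end{equation}

Suppose that $\cK U=U$. By Lemma \ref{LemStep}, the characteristic function of $Wg$ under $U$ is bounded in modulus by $\exp\{-t^2\Sigma_k(g)/2\}$ for every $k$. It is continuous at zero, so $\sup_k\Sigma_k(g)<\infty$. By \eqref{noise}, $N(g)=\sum_{i\ge0}\|B^ig\|^2$ is finite for every $g\in\cH$. The uniform boundedness principle gives $N(g)\le C\|g\|^2$. As in \cite{Datko},
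\[
N(Bg)=N(g)-\|g\|^2\le(1-1/C)N(g),
\]
and therefore $\varrho<1$.

(b) Let $\varpi_k$ be the probability that $x_k$ is missing, and let $\varpi_0$ be that of a complete row. An element of $\cH$ is a list of functions $\phi_k\in L^2(f_0)$, one for each incomplete pattern, with $E(\phi_k\mid x_{-k})=0$. The adjoint $A_j^*$ leaves $\phi_k$ unchanged for $k\ne j$. It replaces $\phi_j$ by the projection of $\sum_{k\ne j}\varpi_k\phi_k/(1-\varpi_j)$ on the span of $s_j$. The weights sum to at most $1-\varpi_0$. So a sweep contracts $\max_k\|\phi_k\|$ by this factor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropBdd}]
Take $\tau\le1/2$. The constants $C$, $c$ and $\omega$ below do not depend on the missingness mechanism. Condition C2 is immediate, and C4 follows from Lemma \ref{LemHyp}. Since $\pr(r_j=1\mid x)\ge1/2$ is free of $x_j$, we have $\mu\{r_j(\ell_{\beta^0}-\ell_{\beta^0+y})\}\ge c|y|^2$. Hence $I_j\ge c\,\mathrm{Id}$, which gives C1. Also $\|b_j\|^2\le C\tau$, so $\|A_j-P_j\|\le C\sqrt\tau$. By \eqref{gap}, $\|B\|\le\omega+C\sqrt\tau<1$ for small $\tau$.

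Fix $\varepsilon\in(0,1)$. Since $|\mathcal S(y)|\le C|y|$, the posterior probability of $\mathcal S(y)<-\varepsilon$ is at most $C_\varepsilon e^{-n\varepsilon/2}$, whatever the data. Let $Y$ be the maximum of $|\Delta(r_j\nabla\ell_\beta)|$ over a finite $\varepsilon$-net of the parameter space. Then $\mathcal S(y)\le-c|y|^2+|y|(Y+C\varepsilon)$. So $\mathcal S(y)\ge-\varepsilon$ implies $|y|^2\le C(\varepsilon+Y^2)$.

Hoeffding's inequality gives $\mu^n\exp(cnY^2)\le C_\varepsilon$, with $c$ independent of the net. This proves C3. Together with \eqref{DV}, it also gives
\[
E|y|^2\le CD/n+o(1),
\]
uniformly over states of entropy $D$.

The cost of an update is at most $CE(|y|^2N_j)$, where $N_j$ is the number of rows in which $x_j$ is missing. Here $y$ is bounded and $E(N_j-\tau n)_+=O(\sqrt n)$. So the cost is at most $C\tau D+o(n)$. By \eqref{sweep}, the entropies of the iterative chain satisfy
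\[
D_{k+1}\le(\omega+C\tau)D_k+o(n),
\]
uniformly in $k\ge1$ and in the starting law. All the densities are bounded above and below, so $D_1\le Cn$ from any start. If $\omega+C\tau<1$, then $D_k=o(n)$ uniformly in $k\ge\log n$. Taking the state $\lfloor\min(k_n/2,\sqrt n)\rfloor$ sweeps before the end as a new start proves (b).
\end{proof}

\section{Proof of Theorem \ref{ThmVar}}

\paragraph{Part (a).} By Theorem \ref{ThmMain}, $u_n=d\nu_n/d\mu^n\lto U_\Gamma$. By contiguity, the expansion of $\hat\psi$ holds in each completed data set. The form $\Sigma_\infty$ vanishes on $\cN$, and $\Psi$ fixes $\cN$. So \eqref{Gamma} shows that, under $\gamma_\Gamma$, the collection $W\Pi_\cN$ has the same law as under $\gamma$. It also shows that $W(g-\Psi g)$ is independent of $W\Pi_\cN$, with variance $\Sigma_\infty(g)$.

Apply \eqref{cond} with $P=\Pi_\cN$ to the real and imaginary parts of $u_n\exp\{itG_n(g-\Psi g)\}$. The limit is a constant, and so
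\[
E_{\nu_n}\big[\exp\{itG_n(g-\Psi g)\}\mid\OO\big]\to\exp\{-t^2\Sigma_\infty(g)/2\}\quad\text{in }L^1 .
\]
The variable $G_n\Psi g$ is a function of $\OO$, is common to all the imputations, and converges in law to $N(0,\|\Psi g\|^2)$. The imputations are independent given $\OO$. Hence $G_n\Psi g$ and the $m$ copies of $G_n(g-\Psi g)$ converge jointly to independent normal variables. Averaging proves (a).

\paragraph{Part (b).} As a reference law, take $m$ oracle chains started from $\mu^n$ that share $\OO$ and are independent given it. Under this law the paths of the $n$ rows are independent and identically distributed. The actual paths have density equal to the product, over the chains, of
\[
u_n(\zz^0)\prod_{t=1}^{kp}\Lambda_{n,j(t)}(\zz^t).
\]
By Lemma \ref{LemStep}, the law of each $\zz^t$ is contiguous to $\mu^n$. Every factor is thus tight under the actual law, by uniform integrability and \eqref{LAN}. So the actual law of the paths is contiguous to the reference law, and laws of large numbers carry over.

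By C3 and contiguity, $\beta_t\to\beta_{j(t)}^0$ in probability. By C2, replacing $\beta_t$ by $\beta_{j(t)}^0$ changes the scores by $o_p(1)$ in empirical mean square. The same is true of replacing $\hat g$ by $g$. It therefore suffices to analyze \eqref{back} for a single row under the reference law.

Write $j=j(t)$ and $g_{kp}=g$, and define
\[
c_t=I_j^{-1}\ip{g_t}{b_j},\qquad g_{t-1}=A_jg_t=P_jg_t+c_t^\top a_j .
\]
Set $w^{kp}=g(z^{kp})$ and $w^{t-1}=w^t+c_t^\top a_j(z^t)$. Since $a_j(z^t)=a_j(z^{t-1})$, backward induction gives $E(w^t\mid z^0,\dots,z^t)=g_t(z^t)$. Hence $E\{b_j(z^t)w^t\}=\ip{g_t}{b_j}$. A second backward induction, using the Cauchy--Schwarz inequality, shows that $\hat I_t\to I_j$, that $\hat c_t\to c_t$, and that the $w_i$ are within $o_p(1)$ of the $w_i^{t-1}$ in empirical mean square after step $t$.

Finally, we have the martingale decomposition
\[
w^0=g_0(z^0)+\sum_t\{g_t(z^t)-P_{j(t)}g_t(z^{t-1})\},\qquad g_0=A^kg .
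\]
Together with \eqref{Aj}, it yields
\[
E(w^0)^2+\sum_tc_t^\top I_{j(t)}c_t=\|A^kg\|^2+\Sigma_k(g),\qquad E(w^0\mid O)=\Pi_\cN A^kg .
\]
The chains are independent given $O$. So $\hat v_k$ converges in probability to
\[
v_k=\Big(1-\frac1m\Big)\|\Pi_\cN A^kg\|^2+\frac1m\big\{\|A^kg\|^2+\Sigma_k(g)\big\}.
\]
Both $A^kg-\Psi g$ and $\Sigma_k(g)-\Sigma_\infty(g)$ are $O(\kappa^k)$ for every $\kappa\in(\varrho,1)$, and hence so is $v_k-v$.\ \rule{0.5em}{0.5em}

\end{document}
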